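# The root of a Boltzmann map is a typical vertex: a short proof of Weill's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weill found the limit laws of the radius, the profile and the typical distance seen from the root of a large bipartite Boltzmann map. Her proof goes through a limit theorem for labelled trees conditioned to stay positive. We give a short proof in which labels are never conditioned. It rests on Hoeffding's inequality and on the fact that consecutive white vertices of a mobile lie on a common face. We then recover her conditional limit theorem from the same averaging lemma.

## 1. Introduction

Let $(q_k)_{k\ge1}$ be nonnegative weights with $q_\kappa>0$ for some $\kappa\ge2$. Put
$$N(k)=\binom{2k-1}{k-1},\qquad f(z)=\sum_{k\ge1}N(k)q_kz^{k-1}.$$
We assume that the weights are *regular critical*: there is a number $Z>1$, strictly smaller than the radius of convergence of $f$, such that
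$$f(Z)=1-1/Z,\qquad Z^2f'(Z)=1 .$$
Set
$$\rho=2+Z^3f''(Z),\qquad \sigma=\Big(\frac{4\rho}{9(Z-1)}\Big)^{1/4},\qquad \alpha=\frac{\sqrt{\rho(Z-1)}}4 .$$

The weight $W(M)$ of a bipartite planar map $M$ is the product of $q_{\deg/2}$ over its faces. We write $V$ for its vertex set and $d$ for the graph distance. Let $M_n$ be a rooted bipartite planar map with $n$ faces, chosen with probability proportional to $W$. Let $o$ be its root vertex.

Let $\mathbf e$ be a normalized Brownian excursion. Given $\mathbf e$, let $\mathbf r$ be the continuous centred Gaussian process with covariance $\min_{[s,t]}\mathbf e$.

**Theorem 1** (Weill [W, Theorem 2.5]). *The following hold in law for $M_n$ as $n\to\infty$.*

1. *The rescaled radius $n^{-1/4}\max_v d(o,v)$ converges to $\sigma(\max\mathbf r-\min\mathbf r)$.*
2. *The rescaled profile $|V|^{-1}\sum_v\delta_{n^{-1/4}d(o,v)}$ converges to the image of Lebesgue measure on $[0,1]$ under $t\mapsto\sigma(\mathbf r(t)-\min\mathbf r)$.*
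3. *If $v$ is a uniform vertex, then $n^{-1/4}d(o,v)$ converges to $\sigma\max\mathbf r$.*

### Previous work

The case of quadrangulations is due to Chassaing and Schaeffer [CS], with a second proof by Le Gall [LG1]. Marckert and Miermont [MM] treated distances from an additional marked vertex, using an invariance principle for unconditioned labelled trees. They remarked informally that the root should behave like a random vertex [MM, §1.6].

Weill starts from their invariance principle and adapts [LG1]. She proves that trees conditioned to have positive labels converge to the conditioned Brownian snake of [LW]. This takes re-rooting lemmas, two-sided bounds on the probability of positivity, estimates near the ends of the contour, and a spatial Markov property. Miermont and Weill [MW] use the same method for non-bipartite maps.

Later work on the Brownian map contains the parts of a shorter route.

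- Pointed and unpointed laws are compared in total variation in [BJM, A, Mz].
- Uniform corners or edges are compared with uniform vertices in [BJM, §5] for uniform maps, and in [AW, §5] and [C, Lemma 7] for quadrangulations.
- Convergence of Boltzmann maps to the Brownian map is proved in [LG2, Mz].

From these methods one can assemble a proof of Theorem 1. One shows that vertices are equidistributed along the contour, bounds distances by oscillations of the label process, and uses tightness of that process to move the base point. I have not seen this written out for Theorem 1, but it is the simplest route I know from the literature.

### What is new

We pass from a uniform vertex to the root by an elementary averaging argument (Lemma 3 and Proposition 4). It uses none of Weill's steps listed above. Unlike the later route, it needs no bound on distances by labels, no tightness and no scaling limit. The unconditioned invariance principle enters only at the end, to identify the limit seen from a uniform vertex. **The whole proof of Theorem 1 is Section 3.**

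Section 4 is not needed for Theorem 1. It gives a new proof of Weill's conditional limit theorem [W, Theorem 3.3], for every starting label. It also sharpens her bounds on the probability of positivity to an asymptotic equivalent.

## 2. The two inputs

A *mobile* $T$ is a finite rooted plane tree whose even generations are white and whose odd generations are black. White vertices carry integer labels $\ell$, and the root has label $0$. Going around a black vertex in contour order, the label drops by at most $1$ at each step. Thus a black vertex of degree $k$ allows $N(k)$ choices of increments.

We use the following notation.

- $|T|$ is the number of black vertices, $\Delta$ is their maximal degree, and $\zeta$ is the number of edges.
- $W(T)$ is the product of $q_{\deg}$ over the black vertices.
- $w_0,w_1,\dots,w_\zeta=w_0$ are the white vertices met along the contour. The indices $0\le i<\zeta$ are the *corners*.
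- $L_i=\ell(w_i)$ and $L_*=\min_iL_i$.
- $Z_n=\sum_{|T|=n}W(T)$, and $\mathbb P_n(T)=W(T)/Z_n$ for $|T|=n$.

**The Bouttier–Di Francesco–Guitter bijection** [BDG]. Add a vertex $\tau$ to the white vertices. Draw an edge $a_i$ from each corner $i$ to the next corner in cyclic order with label $L_i-1$, or to $\tau$ if there is none. Mark the edge $a=a_0$.

This is a bijection from mobiles with $n\ge1$ black vertices to triples $(M,a,\tau)$, where $M$ is a bipartite planar map with $n$ faces, $a$ is an unoriented edge and $\tau$ is a vertex. It satisfies
$$d(\tau,w_i)=L_i-L_*+1. \tag{1}$$
Black vertices of degree $k$ correspond to faces of degree $2k$, and the neighbours of a black vertex lie on its face. Hence $W(T)=W(M)$ and
$$d(w_i,w_{i+1})\le\Delta. \tag{2}$$

**The unconditioned invariance principle** [MM, Theorem 8]. Let $C:[0,2\zeta]\to\mathbb R_+$ be the contour function of $T$, and interpolate $L$ linearly. Under $\mathbb P_n$,
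$$X_n(T):=\big(\alpha n^{-1/2}C(2\zeta t),\ \sigma^{-1}n^{-1/4}L_{\zeta t}\big)_{0\le t\le1}\longrightarrow(\mathbf e,\mathbf r) \tag{3}$$
in law for the uniform norm.

This is the usual contour form of their theorem, and it is also Weill's starting point. Those papers give each black vertex the label of its parent. That changes the label function by at most $\Delta$, which is negligible by Lemma 2 below.

On a metric space, $\mathrm{BL}$ denotes the set of $1$-Lipschitz functions with values in $[-1,1]$. On a separable space, $d_{\rm BL}(\mu,\nu)=\sup_{g\in \rm BL}|\mu(g)-\nu(g)|$ metrizes weak convergence.

## 3. Proof of Theorem 1

Call $i\in\{0,\dots,\zeta\}$ a *last visit* if $w_j\ne w_i$ for all $j>i$. Each white vertex has exactly one last visit.

Call a mobile with $|T|=n$ *good* if $\Delta\le\log^2n$ and every interval $I\subset\{0,\dots,\zeta\}$ satisfies
$$\big|\#\{\text{last visits in }I\}-|I|/Z\big|\le\sqrt{|I|}\,\log n. \tag{4}$$
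There are $\zeta+1-n$ white vertices. Applying (4) to the whole contour gives, uniformly over good mobiles,
$$\zeta\sim\frac{Zn}{Z-1},\qquad |V|\sim\frac n{Z-1}. \tag{5}$$

**Lemma 2.** *We have $\sum_TW(T)=Z$, and $Z_n\sim cn^{-3/2}$ for some $c>0$. For every $K$,*
$$n\,\mathbb P_n(T\text{ is not good})\le\mathbb E_n[\zeta\,\mathbf 1_{T\text{ is not good}}]=O(n^{-K}).$$

*Proof.* We use the coding that underlies the Janson–Stefánsson bijection [JS]. Let $\xi_0,\xi_1,\dots$ be i.i.d. with
$$P(\xi=0)=1/Z,\qquad P(\xi=k)=N(k)q_kZ^{k-1}\quad(k\ge1).$$
This law has an exponential moment, and its mean is $f(Z)+Zf'(Z)=1$.

Grow a tree along its contour. If $\xi_i=k\ge1$, give $w_i$ a new black child with $k-1$ white children. If $\xi_i=0$, declare $i$ to be the last visit of $w_i$. The construction stops when $\sum_{j\le i}(\xi_j-1)$ hits $-1$, which happens almost surely. Then choose the labels uniformly.

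A mobile $T$ is obtained with probability
$$Z^{-\#\text{white}}\prod_{\text{black}}q_{\deg}Z^{\deg-1}=W(T)/Z.$$
So $\sum_TW(T)=Z$, and conditioning on $|T|=n$ gives $\mathbb P_n$.

The black vertices form a Galton–Watson forest with a geometric number $J$ of roots. Its offspring law has mean $Z^2f'(Z)=1$, finite variance and full support. Let $S_n$ be a sum of $n$ independent offspring variables. The Otter–Dwass formula, the local limit theorem and dominated convergence give
$$\frac{Z_n}Z=\sum_jP(J=j)\,\frac jn\,P(S_n=n-j)\sim c'n^{-3/2}.$$

Let $\mathcal B$ be the event that one of $\xi_0,\dots,\xi_{n^2}$ exceeds $\log^2n$, or that the number of zeros in some subinterval of $\{0,\dots,n^2\}$ violates (4). By the exponential moment and Hoeffding's inequality,
$$P(\mathcal B)=O\big(n^2e^{-c''\log^2n}+n^4e^{-2\log^2n}\big).$$
Outside $\mathcal B$, more than $n$ of these variables are nonzero when $n$ is large. If moreover $|T|=n$, then $\zeta<n^2$ and $T$ is good.

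On $\{|T|=n\}$, the number $\zeta\ge n$ is the sum of the first $n$ nonzero $\xi_i$. That sum has second moment $O(n^2)$. By Cauchy–Schwarz, the expectation in the lemma is $O(n^{3/2}\cdot n\cdot P(\mathcal B)^{1/2})$. ∎

Call $\varphi:V\to[-1,1]$ *slow* if $|\varphi(u)-\varphi(v)|\le n^{-1/4}d(u,v)$ for all $u,v$.

**Lemma 3** (averaging). *Uniformly over good mobiles and slow functions,*
$$\sum_{i<\zeta}\varphi(w_i)=Z\sum_{v\in V}\varphi(v)+o(n). \tag{6}$$
*Consequently, the averages of $\varphi$ over the vertices, over the corners of $T$, and over the origins of the oriented edges of $M$ differ by $o(1)$.*

*Proof.* Cut $\{0,\dots,\zeta\}$ into intervals of lengths between $b$ and $2b$, where $b=\lceil n^{1/8}\rceil$. Let $I$ be one of them. By (2), $\varphi(w_i)$ varies on $I$ by at most $2b\Delta n^{-1/4}=o(1)$. By (4), a fraction $1/Z+o(1)$ of the times in $I$ are last visits. Therefore
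$$\sum_{i\in I}\varphi(w_i)=Z\sum_{\text{last visits }i\in I}\varphi(w_i)+o(|I|).$$
Summing over $I$ gives (6). The last assertion follows from (5), because both ends of $a_i$ are within distance $1$ of $w_i$. ∎

Under $\mathbb P_n$, orient $a$ by a fair coin and call its origin $o$. This gives a rooted map with a marked vertex, with probability proportional to $W(M)$. Rooted maps have no nontrivial automorphisms. So the rooted map has a law $Q_n$ proportional to $|V|\,W(M)$, and given the rooted map, $\tau$ is uniform.

**Proposition 4** (the root is typical). *The total variation distance between $Q_n$ and the law of $M_n$ tends to $0$. Moreover, let $\Phi_n(M,v)$ be functions of an unrooted map with a marked vertex, each slow in $v$. Then*
$$E\,\Phi_n(M_n,o)-\mathbb E_n\Phi_n(M,\tau)\longrightarrow0 .$$

*Proof.* The density of the law of $M_n$ with respect to $Q_n$ is proportional to $n/|V|$. This variable is at most $n$, so by (5) and Lemma 2 it tends to $Z-1$ in $L^1$. This proves the first claim, and lets us replace $E\,\Phi_n(M_n,o)$ by $\mathbb E_n\Phi_n(M,o)$.

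The weight $|V|\,W(M)$ does not depend on the root. So $Q_n$ is invariant under re-rooting at a uniform oriented edge, and $\mathbb E_n\Phi_n(M,o)$ is the expected average of $\Phi_n(M,\cdot)$ over origins of oriented edges. Also, $\mathbb E_n\Phi_n(M,\tau)$ is its expected average over vertices. Lemmas 2 and 3 finish the proof. ∎

**Proof of Theorem 1.**

*Radius.* For $g\in\rm BL$, the function $v\mapsto g(n^{-1/4}\max_ud(v,u))$ is slow. By Proposition 4, it suffices to consider the radius from $\tau$ under $\mathbb P_n$. By (1) this radius is $\max L-L_*+1$, and (3) gives the limit.

*Profile.* Let $\lambda_v$ be the rescaled profile seen from $v$. The triangle inequality gives $d_{\rm BL}(\lambda_u,\lambda_v)\le n^{-1/4}d(u,v)$. So $v\mapsto G(\lambda_v)$ is slow for every $G\in\rm BL$ on the space of probability measures. It therefore suffices to consider $\lambda_\tau$ under $\mathbb P_n$.

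Apply Lemma 3 to the functions $g(n^{-1/4}d(\tau,\cdot))$ with $g\in\rm BL$. For good mobiles, (1) then gives
$$d_{\rm BL}\Big(\lambda_\tau,\ \frac1\zeta\sum_{i<\zeta}\delta_{n^{-1/4}(L_i-L_*+1)}\Big)=o(1).$$
By (3), the second measure converges in law to the stated limit.

*Typical distance.* By the first claim of Proposition 4, it suffices to consider $d(o,\tau)$ under $\mathbb P_n$. By (1) it equals $-L_*$ or $1-L_*$. Now use (3) and the fact that $-\mathbf r$ has the same law as $\mathbf r$. ∎

*Remark.* Lemma 3 and Proposition 4 remain true if $n^{1/4}$ is replaced, in the definition of slow, by any $s_n$ with $\log^4n\ll s_n\le n$. One simply takes $\log^2n\ll b\ll s_n/\log^2n$.

## 4. The conditional limit theorem

Fix $x\ge0$. Let $A$ be the event that $x+\ell(v)>0$ for every white vertex $v$ other than the root.

We use two standard almost sure properties of $(\mathbf e,\mathbf r)$.

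- $\mathbf r(s)=\mathbf r(t)$ whenever $\mathbf e(s)=\mathbf e(t)=\min_{[s,t]}\mathbf e$.
- $\mathbf r$ attains its minimum at a unique time $s_*\in(0,1)$ [LW, Proposition 2.5].

For continuous functions $c,l$ on $[0,1]$ that vanish at $0$ and $1$, define the pair re-rooted at time $s$ by
$$\Theta_s(c,l)(t)=\Big(c(s)+c(t')-2\min_{[s\wedge t',\,s\vee t']}c,\ \ l(t')-l(s)\Big),\qquad t'=s+t \bmod 1 .$$
This is jointly continuous in $(s,c,l)$.

**Theorem 5.** *Under $\mathbb P_n(\cdot\mid A)$, the pair $X_n$ converges in law to $\Theta_{s_*}(\mathbf e,\mathbf r)$. Moreover, $n\,\mathbb P_n(A)$ converges to a positive constant, which equals $2(Z-1)$ when $x=1$.*

By [LW, Theorem 1.2], the limit is the conditioned Brownian snake, so the first assertion is [W, Theorem 3.3]. We use that result of [LW] only to name the limit. Weill's label function differs from ours by at most $x+\Delta$. This stays negligible given $A$, by Lemma 2 and the second assertion.

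### Setting up

Labels are integers, so we may replace $x$ by $\lceil x\rceil$. For a vertex $v$ and an edge $a'$, define the relation $v\sim a'$ as follows.

- If $x\ge1$, it means that both ends of $a'$ are within distance $x$ of $v$.
- If $x=0$, it means that $v$ is an end of $a'$ and has only one neighbour.

By (1), $A=\{\tau\sim a\}$. Put
$$H=\#\{a':\tau\sim a'\},\qquad B=\#\{v:v\sim a\}.$$

A triple $(M,a,\tau)$ has no nontrivial automorphism, and its weight depends only on $M$. So we may exchange two marked edges, or two marked vertices:
$$\mathbb E_n\sum_{a'}\Psi(M,a,a',\tau)=\mathbb E_n\sum_{a'}\Psi(M,a',a,\tau), \tag{7}$$
$$\mathbb E_n\sum_{v}\Psi(M,a,\tau,v)=\mathbb E_n\sum_{v}\Psi(M,a,v,\tau). \tag{8}$$
Marking $a_i$ instead of $a_0$ re-roots the mobile at corner $i$. Thus (7) gives, for bounded $F$,
$$\mathbb E_n[\zeta\,\mathbf 1_AF(X_n)]=\mathbb E_n\sum_{i:\ \tau\sim a_i}F(\Theta_{i/\zeta}X_n). \tag{9}$$

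Re-rooting near the minimum is the idea used in [CS, LG1, W]. The right side of (9) is biased by its number of terms, $H$. We show directly that this bias disappears in the limit.

### Step 1. $H$ and $B$ are bounded in $L^2$, and $\liminf\mathbb E_nH>0$

A *hook* at a corner of label $l$ is a new black vertex with $\kappa-1$ white children. The first child has label $l-1$ and any others have label $l$. In a *chain* of hooks, each hook is attached to the first child of the previous one.

Let $D_j$ be the number of corners with label $L_*+j-1$. Choose two of them and attach a chain of $j$ hooks at each. The new mobile has exactly two vertices of minimal label, namely the ends of the chains. From it we can therefore recover $T$ and the pair of corners. Hence
$$q_\kappa^{2j}\,Z_n\,\mathbb E_n\binom{D_j}2\le Z_{n+2j}.$$
By Lemma 2, $D=1+D_1+\dots+D_{2x+1}$ is bounded in $L^2$.

We have $H\le D$. On $A$, every vertex counted by $B$ is within distance $2x+1$ of $\tau$, so $B\le D$ on $A$. Using (8), then $|V|\le2\zeta$, then (7), we get
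$$\mathbb E_nB^2=\mathbb E_n[|V|\mathbf 1_AB]\le2\,\mathbb E_n[\zeta\mathbf 1_AD]=2\,\mathbb E_n[HD]\le2\,\mathbb E_nD^2 .$$

Finally, attach a single hook at the first minimal corner. This operation is injective and gives $\tau$ only one neighbour. So $\mathbb P_n(H\ge1)\ge q_\kappa Z_{n-1}/Z_n$, which tends to $q_\kappa$.

### Step 2. $B$ is asymptotically independent of $L_*$

We claim that there is a constant $\beta$ such that
$$\sup_{g\in \rm BL}\big|\mathbb E_n[(B-\beta)\,g(n^{-1/4}L_*)]\big|\longrightarrow0. \tag{10}$$
For $x=1$ this is trivial, since $B=2$. In general we use the spine decomposition familiar from local limits, as in [BS].

A *stem* is a mobile $S$ with a marked white leaf $u$, such that $u$ is the first white vertex on its ancestral line with label less than $-x-2$. We first show that $\sum_SW(S)=1$.

Cut a stem at the white vertices of that line. Each piece is a mobile with a marked leaf in generation $2$. Since $\sum_TW(T)=Z$, the total weight of all possible pieces is
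$$Z^2\sum_k(k-1)N(k)q_kZ^{k-2}=Z^2f'(Z)=1.$$
Here $Z^2$ accounts for the parts at the root on either side of the marked branch.

Under this probability law on pieces, the label of the marked leaf is integrable and not identically zero. It is centred, because the increments around a black vertex are exchangeable and sum to zero. A random walk with these steps almost surely goes below $-x-2$. This says exactly that $\sum_SW(S)=1$.

Let $\Gamma_S$ be the event that $T$ is $S$ with some mobile grafted at $u$. Then
$$\mathbb P_n(\Gamma_S)=W(S)Z_{n-|S|}/Z_n\longrightarrow W(S).$$
The events $\Gamma_S$ with $|S|<n/2$ are disjoint, because two vertices with more than $n/2$ black descendants lie on one ancestral line. Given $\Gamma_S$, the grafted mobile has law $\mathbb P_{n-|S|}$. So $n^{-1/4}L_*$ has the same limit law given $\Gamma_S$ as without conditioning.

Next, $B$ is constant on $\Gamma_S$, with a value $B_S$ that does not depend on $n$. Indeed, $B$ is determined by $a$ and the ball of radius $x+2$ around $w_0$, and all labels in this ball exceed $\ell(u)$. Since $L$ drops by at most $1$ per step, an edge $a_i$ between such labels cannot pass over a corner of $u$. So the ball is determined by $S$.

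Finitely many of the events $\Gamma_S$ carry asymptotic probability as close to $1$ as we like, and $B$ is bounded in $L^2$. This proves (10) with $\beta=\sum_SW(S)B_S$.

### Step 3. $H$ is asymptotically independent of $L_*$

For $g\in\rm BL$, write $g_n(u,v)=g(n^{-1/4}d(u,v))$. Uniformly in $g$,
$$\begin{aligned}
\mathbb E_n[H\,g_n(\tau,w_0)]
&=\mathbb E_n\Big[\mathbf 1_A\sum_{i<\zeta}g_n(\tau,w_i)\Big]&&\text{by (7)}\\
&=Z\,\mathbb E_n\Big[\mathbf 1_A\sum_vg_n(\tau,v)\Big]+o(1)&&\text{by (6)}\\
&=Z\,\mathbb E_n\Big[\sum_{v\sim a}g_n(v,\tau)\Big]+o(1)&&\text{by (8)}\\
&=Z\,\mathbb E_n[B\,g_n(\tau,w_0)]+o(1).
\end{aligned}$$
In the second line we used Lemma 2 and the bound $n\,\mathbb P_n(A)\le\mathbb E_n[\zeta\mathbf 1_A]=\mathbb E_nH=O(1)$. In the last line we used $d(v,w_0)\le x+1$ for $v\sim a$.

Put $h=Z\beta$. Since $d(\tau,w_0)=1-L_*$, (10) gives
$$\varepsilon_n:=\sup_{g\in \rm BL}\big|\mathbb E_n[(H-h)\,g(n^{-1/4}L_*)]\big|\longrightarrow0. \tag{11}$$
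In particular $\mathbb E_nH\to h$, and $h>0$ by Step 1.

### Step 4. $H$ is asymptotically independent of $X_n$

We claim that, for every $G\in\rm BL$ on $C([0,1])^2$,
$$\mathbb E_n[(H-h)\,G(X_n)]\longrightarrow0. \tag{12}$$
The idea is to apply (11) to a small subtree that contains the minimum.

For a white vertex $u$, let $T_u$ be the mobile formed by $u$ and its descendants, with labels shifted by $-\ell(u)$. Let $T^u$ be $T$ with the strict descendants of $u$ removed.

Fix $0<\eta<\delta<1$. Call $u$ *selected* if $\eta n\le|T_u|\le\delta n$ and every strict white ancestor $u'$ has $|T_{u'}|>\delta n$. Selected vertices have disjoint subtrees, so there are at most $1/\eta$ of them. Set
$$\gamma_u=n^{-1/4}\big(L_*(T^u)-\ell(u)-L_*(T_u)\big),\qquad \chi_u=\mathbf 1_{u\text{ selected}}\ \psi(\gamma_u),$$
where $\psi$ is $0$ on $(-\infty,\eta]$, is $1$ on $[2\eta,\infty)$, and is affine in between.

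At most one $\chi_u$ is nonzero. If $\chi_u\ne0$ and $n$ is large, then $H(T)=H(T_u)$. This is because $H$ depends only on the vertices with label at most $L_*+x$ and their numbers of corners.

View $u$ as a fixed word in the usual coding of plane trees, and condition on $u\in T$ and on $T^u$. This determines $m=|T_u|$ and whether $u$ is selected. The mobile $T_u$ then has law $\mathbb P_m$, and $\eta\,\psi(\gamma_u)$ is a $\rm BL$ function of $m^{-1/4}L_*(T_u)$. Applying (11) and summing over $u$, we get for large $n$
$$\Big|\mathbb E_n\Big[(H-h)\sum_u\chi_u\,G(X_n(T^u))\Big]\Big|\le\eta^{-2}\sup_{m\ge\eta n}\varepsilon_m\longrightarrow0 .$$

By Step 1 and Cauchy–Schwarz, (12) follows if the bounded variable
$$G(X_n(T))-\sum_u\chi_u\,G(X_n(T^u))$$
tends to $0$ in probability as $n\to\infty$, then $\eta\to0$, then $\delta\to0$. This is a consequence of (a) and (b) below.

**(a) Removing a selected subtree changes $X_n$ little.** Let $I_u$ be the interval from the first to the last visit of $u$. Exactly $|T_u|$ of its times are not last visits. So (4) and (5) give, uniformly over good mobiles and over $u$,
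$$|I_u|/\zeta=|T_u|/n+o(1). \tag{13}$$
For selected $u$, the pair $X_n(T^u)$ is thus obtained from $X_n(T)$ by cutting out a time interval of length at most $2\delta$ and stretching the rest. Their distance is at most the modulus of continuity of $X_n(T)$ at $2\delta$. By (3), this is small in probability when $\delta$ is small.

**(b) For fixed $\delta$, we have $\lim_{\eta\to0}\liminf_n\mathbb P_n(\chi_u=1\text{ for some }u)=1$.** By Skorokhod's representation and Borel–Cantelli, we may assume that (3) holds almost surely and that $T$ is good for all large $n$.

The excursion $\mathbf e$ takes values below $\mathbf e(s_*)$ arbitrarily close to $s_*$ on both sides. Otherwise there would be a time $t\neq s_*$ with $\mathbf e(t)=\mathbf e(s_*)$ and $\mathbf e\ge\mathbf e(s_*)$ in between, and $t$ would be a second minimizer of $\mathbf r$.

So we can choose $s<s_*<t$ with $t-s<\delta$, and a level $y$ with
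$$\max(\mathbf e(s),\mathbf e(t))<y<\mathbf e(s_*).$$
Choose also an open interval $U\ni s_*$ on whose closure $\mathbf e>y$.

For large $n$, the vertices visited at rescaled times in $U$ are strict descendants of one white vertex $u'$ of rescaled height $y+o(1)$. Moreover $I_{u'}\subset(\zeta s,\zeta t)$, so $|T_{u'}|\le\delta n$ by (13). Let $u$ be the white ancestor of $u'$ closest to the root with $|T_u|\le\delta n$; possibly $u=u'$. Then
$$\liminf_n\frac{|T_u|}n\ge|U|>0,\qquad\liminf_n\gamma_u\ge\sigma\Big(\min_{[0,1]\setminus U}\mathbf r-\mathbf r(s_*)\Big)>0 .$$
Almost surely, therefore, for every small enough $\eta$ we have $\chi_u=1$ for all large $n$. Fatou's lemma gives (b), and (12) follows.

### Step 5. Conclusion

Choose a pair $(T,i)$ with probability proportional to $\mathbb P_n(T)\,\mathbf 1_{\tau\sim a_i}$. The law of $T$ is $\mathbb P_n$ biased by $H$. By (3) and (12), $X_n$ still converges in law to $(\mathbf e,\mathbf r)$. Since $L_i\le L_*+x$ and $s_*$ is the unique minimizer, $i/\zeta$ converges jointly to $s_*$.

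For bounded continuous $F$, the right side of (9) therefore tends to $h\,E\,F(\Theta_{s_*}(\mathbf e,\mathbf r))$. By (5) and Lemma 2, we may replace $\zeta$ by $Zn/(Z-1)$ on the left side. This gives
$$n\,\mathbb E_n[\mathbf 1_AF(X_n)]\longrightarrow(Z-1)\,\beta\ E\,F\big(\Theta_{s_*}(\mathbf e,\mathbf r)\big).$$
Taking $F=1$ gives $n\,\mathbb P_n(A)\to(Z-1)\beta>0$, with $\beta=2$ when $x=1$. Dividing by this limit proves Theorem 5. ∎

## References

[A] C. Abraham, *Rescaled bipartite planar maps converge to the Brownian map*, arXiv:1312.5959.

[AW] L. Addario-Berry and Y. Wen, *Joint convergence of random quadrangulations and their cores*, arXiv:1503.06738.

[BDG] J. Bouttier, P. Di Francesco and E. Guitter, *Planar maps as labeled mobiles*, Electron. J. Combin. 11 (2004), R69.

[BJM] J. Bettinelli, E. Jacob and G. Miermont, *The scaling limit of uniform random plane maps, via the Ambjørn–Budd bijection*, arXiv:1312.5842.

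[BS] J. Björnberg and S. Ö. Stefánsson, *Recurrence of bipartite planar maps*, Electron. J. Probab. 19 (2014).

[C] G. Chapuy, *On tessellations of random maps and the $t_g$-recurrence*, arXiv:1603.07714.

[CS] P. Chassaing and G. Schaeffer, *Random planar lattices and integrated superBrownian excursion*, Probab. Theory Related Fields 128 (2004).

[JS] S. Janson and S. Ö. Stefánsson, *Scaling limits of random planar maps with a unique large face*, Ann. Probab. 43 (2015), 1045–1081.

[LG1] J.-F. Le Gall, *An invariance principle for conditioned trees*, arXiv:math/0503263.

[LG2] J.-F. Le Gall, *Uniqueness and universality of the Brownian map*, Ann. Probab. 41 (2013).

[LW] J.-F. Le Gall and M. Weill, *Conditioned Brownian trees*, Ann. Inst. H. Poincaré Probab. Statist. 42 (2006).

[MM] J.-F. Marckert and G. Miermont, *Invariance principles for random bipartite planar maps*, Ann. Probab. 35 (2007), 1642–1705.

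[MW] G. Miermont and M. Weill, *Radius and profile of random planar maps with faces of arbitrary degrees*, Electron. J. Probab. 13 (2008), 79–106.

[Mz] C. Marzouk, *On scaling limits of planar maps with stable face-degrees*, ALEA 15 (2018), 1089–1122.

[W] M. Weill, *Asymptotics for rooted planar maps and scaling limits of two-type spatial trees*, arXiv:math/0609334.
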